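\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, a4wide}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\numberwithin{equation}{section}

\title[Strongly attracting polynomial skew products]{A short proof of the non-wandering domain theorem for strongly attracting polynomial skew products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{keyproposition}{Proposition \ref{key}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ji: near an invariant fiber with small multiplier, the orbit of every vertical Fatou disk of a polynomial skew product reaches a bulging Fatou component, so that no Fatou component wanders. The proof rests on one inequality for the vertical distance to the escaping set. It does not use the classification of periodic Fatou components, and Sullivan's theorem enters only in the last step. The bound on the multiplier depends only on the dynamics in the invariant fiber, and the super-attracting case is included.
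\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \textbf{Fatou set} $F(P)$ of a holomorphic self map $P$ consists of the points near which the iterates of $P$ form a normal family, and its connected components are the \textbf{Fatou components}. Sullivan \cite{Su} proved that all Fatou components of a rational map of $\mathbb{P}^1$ of degree at least two are preperiodic. In dimension two this fails: Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} found a wandering Fatou component for a polynomial skew product with a parabolic invariant fiber.

\medskip
This paper is about attracting invariant fibers. By a \textbf{local polynomial skew product} we mean a map
\begin{equation*}
P:\Delta\times\C\to\Delta\times\C,\qquad P(t,z)=(g(t),f_t(z)),\qquad f_t(z)=\sum_{i=0}^d a_i(t)z^i,\quad d\geq 2.
\end{equation*}
Here $\Delta\subset\C$ is an open neighborhood of $0$, and $g:\Delta\to\Delta$ is an open holomorphic map with $g(0)=0$ whose iterates tend to $0$. The $a_i$ are holomorphic on $\Delta$ and $a_d$ has no zeros; for small $\Delta$ this only means that $a_d(0)\neq0$. Normality refers to maps into $\Delta\times\mathbb{P}^1$. Since $P$ is open, $F(P)$ is forward and backward invariant.

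On the invariant fiber $\{t=0\}$ the map acts as the polynomial $p=f_0$. A Fatou component of $P$ is \textbf{bulging} if it contains $\{0\}\times W$ for some Fatou component $W$ of $p$. A \textbf{vertical Fatou disk} is a disk in a fiber $\{t\}\times\C$ on which the restrictions of the iterates $P^n$ form a normal family. Every Fatou component of $P$ contains such disks.

\begin{theorem*}[\bf Lilov \cite{Li}, Ji \cite{Ji}]
Suppose that $g(t)=t^m$ with $m\geq2$ (Lilov), or that $g(t)=\lambda t$ with $\lambda\neq0$ small enough in terms of $f$ (Ji). Then each vertical Fatou disk has a forward image that meets a bulging Fatou component, and $P$ has no wandering Fatou component.
\end{theorem*}

By an example of Peters and Vivas \cite{PV}, the assertion about disks does not extend to all $|\lambda|<1$. For arbitrary attracting multipliers, wandering components have been excluded under hyperbolicity assumptions on $p$ by Peters and Smit \cite{PS} and by Ji \cite{Ji2}, and for unicritical maps by Ji and Shen \cite{JS}. For linearizable elliptic fibers see Ye \cite{Ye}. As far as we know, the proof in \cite{Ji} has remained the only one for small $\lambda\neq0$ and arbitrary $p$.

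\medskip
We give a short proof of the theorem above, in a slightly stronger form.

\begin{maintheorem}
For every polynomial $p$ of degree $d\geq2$ there is $\lambda_0=\lambda_0(p)>0$ with the following property. If $P$ is a local polynomial skew product with $f_0=p$ and $|g'(0)|<\lambda_0$, then:
\begin{enumerate}
\item every Fatou component of $p$ lies in a Fatou component of $P$;
\item every vertical Fatou disk, and every Fatou component of $P$, is mapped into a bulging Fatou component by some iterate of $P$;
\item $P$ has no wandering Fatou component.
\end{enumerate}
\end{maintheorem}

This contains the Main Theorem and Theorem 6.1 of \cite{Ji}, as well as Lilov's theorem. The version for globally defined maps is Corollary \ref{global}.

\medskip
The proof in \cite{Ji}, which builds on Lilov's, has four stages. First, attracting basins, parabolic basins and Siegel disks are shown to bulge, each by its own local theory. Second, the horizontal size of the bulging components is bounded below by pulling back holomorphic graphs past the critical curves. Third, the images of a vertical disk are shown to shrink slowly. Fourth, a shadowing argument derives a contradiction. The second and third stages both depend on a lemma of Denker, Przytycki and Urba\'nski \cite{DPU} (the DPU Lemma).

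Our observation is that the first two stages are not needed. Let $\rho(t,z)$ be the distance from $z$ to the set of escaping points in the fiber over $t$. If $\rho(t,z)$ is large compared with $|t|$ and $|s|$, then this remains so when $t$ and $s$ are iterated by $g$ and $z$ follows the orbit of $(s,z)$. Hence that orbit is bounded. Letting $s$ vary, we obtain a straight bidisk in $F(P)$ which joins $(t,z)$ to the invariant fiber. This proves (1) and (2) at once, with no distinction between types of bounded Fatou components and no study of the critical curves of $P$. The estimate behind it is the following.

\begin{keyproposition}
There are constants $0<\eta<1$ and $A\geq2$, depending only on $p$, such that in suitably scaled coordinates
\begin{equation*}
\rho(P^n(t,z))\geq\eta^n\rho(t,z)^A\qquad\text{whenever } n\geq1 \text{ and } |t|\leq\eta^n.
\end{equation*}
\end{keyproposition}

Several ideas come from earlier work. The use of the DPU Lemma in this problem, and the division of time into blocks of geometrically growing length, are due to Ji. Lemma \ref{compare} and Propositions \ref{key} and \ref{vertical} correspond to Lemmas 5.6, 5.8 and 5.9 of \cite{Ji}. Lemma \ref{onestep} replaces two covering lemmas of Lilov (see \cite[Lemmas 5.1 and 5.2]{Ji}). The induction in Proposition \ref{horizontal} is modelled on Step 3 of the proof of \cite[Theorem 6.1]{Ji}, where an orbit with $s=0$ is followed. We include a proof of the form of the DPU Lemma that we use. Thus, apart from Sullivan's theorem in part (3), only textbook complex analysis is assumed.

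\medskip
Section 2 fixes the constants and proves three lemmas. Section 3 proves Proposition \ref{key}. In Section 4 we iterate it to get a horizontal and a vertical estimate, and in Section 5 we combine the two.

\section{Preliminaries}

\subsection{Coordinates and constants}
We write $D(z,r)$ for an open disk in $\C$, and $\D=D(0,1)$. We define $f_t^n$ by $P^n(t,z)=(g^n(t),f_t^n(z))$, so that $f_0^n=p^n$.

We begin with the choices that depend on $p$ alone. After rescaling $z$, we may assume that $|a_d(0)|\geq2$, that the critical points of $p$ lie in $D(0,1/4)$, and that $|p(z)|\geq3|z|$ for $|z|\geq1/4$. Let $U$ be a bounded open neighborhood of the super-attracting cycles of $p$ in $\C$ such that $\overline{p(U)}\subset U$; if there is no such cycle, let $U=\emptyset$. Then $U\subset D(0,1/4)$, and $p(U)$ contains all periodic critical points. Fix $0<\kappa\leq1/12$ so small that
\begin{itemize}
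\item[(a)] $|p'|\leq 1/(12\kappa)$ and $|p''|\leq1/(12\kappa)$ on $\D$;
\item[(b)] $D(w,2\kappa)\subset U$ for every $w\in p(U)$;
\item[(c)] if the orbit of a non-periodic critical point $c$ converges to a cycle, then this cycle does not meet $D(c,3\kappa)$.
\end{itemize}
Condition (c) can be met because each such $c$ determines one cycle and does not belong to it. Put
\begin{equation*}
A=d^{d-1},\qquad \eta=\kappa^{dA},\qquad \lambda_0=\eta^{8A}.
\end{equation*}

Now let $P$ be as in the Main Theorem. Rescaling $t$ changes neither $p$ nor $g'(0)$, and $f_t/p\to1$ uniformly on $\{|z|\geq1/4\}$ as $t\to0$. So we may assume that $\overline{\D}\subset\Delta$ and that, for $|t|\leq1$,
\begin{gather}
|g(t)|\leq\lambda_0|t|,\qquad |a_d(t)|\geq1,\qquad |f_t(z)|\geq2|z|\ \text{ if } |z|\geq1/4,\label{escape}\\
|f_t-p|\leq|t|\quad\text{and}\quad|f_t'-p'|\leq|t|\quad\text{on }\D.\label{close}
\end{gather}

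\subsection{Bounded orbits and the inradius}

\begin{definition}
Let $K\subset\Delta\times\C$ be the set of points with bounded orbit, and let $K_t=\{z:(t,z)\in K\}$. The \textbf{inradius} at $(t,z)$ is
\begin{equation*}
\rho(t,z)=\operatorname{dist}(z,\C\setminus K_t).
\end{equation*}
\end{definition}

The function $\rho$ is $1$-Lipschitz in $z$ and vanishes outside $K$. For $|t|\leq1$, \eqref{escape} gives $K_t\subset D(0,1/4)$, and hence $\rho(t,z)\leq 1/4$.

\begin{lemma}\label{onestep}
For every $x=(t,z)\in\Delta\times\C$,
\begin{equation*}
\rho(P(x))\geq|a_d(t)|\,\rho(x)^d\qquad\text{and}\qquad\rho(P(x))\geq\frac{|f_t'(z)|}{d}\,\rho(x).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $\rho(x)>0$. Let $w\notin K_{g(t)}$. The roots $u_1,\dots,u_d$ of $f_t(u)=w$ lie outside $K_t$, so $|z-u_i|\geq\rho(x)$. The identities
\begin{equation*}
f_t(z)-w=a_d(t)\prod_{i=1}^d(z-u_i),\qquad \frac{f_t'(z)}{f_t(z)-w}=\sum_{i=1}^d\frac1{z-u_i}
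\end{equation*}
give the two required lower bounds for $|f_t(z)-w|$.
\end{proof}

\begin{lemma}\label{compare}
Let $(t,z)\in K$, $n\geq 0$ and $|t|,|s|\leq\tau\leq\kappa^n/4$. Then
\begin{equation*}
|f_t^j(z)-f_s^j(z)|\leq\kappa^{-j}\tau\qquad\text{for } 0\leq j\leq n.
\end{equation*}
\end{lemma}

\begin{proof}
This is clear for $j=0$. Suppose it holds for some $j<n$. Since $|f_t^j(z)|<1/4$, both points lie in $\D$. By (a) and \eqref{close}, their next images are at distance at most $\kappa^{-j}\tau/(12\kappa)+2\tau\leq\kappa^{-j-1}\tau$.
\end{proof}

\subsection{The lemma of Denker, Przytycki and Urba\'nski}
The next statement is a multiplicative form of the DPU Lemma \cite[Lemma 2.3]{DPU}. The idea of the proof is that of \cite{DPU} and \cite[Lemma 1]{Pr}: too much contraction would send a small disk around the critical point into itself. Those papers consider critical points in the Julia set; the extension to all non-periodic critical points also appears in \cite[Proposition 2.1]{HJ}.

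\begin{lemma}[\bf Denker, Przytycki, Urba\'nski]\label{dpu}
Let $c$ be a critical point of $p$, and let $w_0,\dots,w_n$ be an orbit segment of $p$ contained in $D(0,1/2)\setminus U$. Then the product of the numbers $b_j=|w_j-c|$, with one smallest factor left out, is at least $\kappa^n$.
\end{lemma}

\begin{proof}
If $c$ is periodic, then every $b_j\geq2\kappa$ by (b). Let $c$ be non-periodic, and consider a counterexample with $n$ minimal; then $n\geq1$. Write $\Pi(i,j)$ for the product of $b_i,\dots,b_j$ with one smallest factor left out. Thus $\Pi(0,n)<\kappa^n$, whereas $\Pi(i,j)\geq\kappa^{j-i}$ when $j-i<n$.

If $i<j$ are the positions of the two smallest of $b_0,\dots,b_n$, then
\begin{equation*}
\Pi(0,n)=\Pi(0,i)\,\Pi(i,j)\,\Pi(j,n),
\end{equation*}
which forces $i=0$ and $j=n$. So $\epsilon=\max(b_0,b_n)$ satisfies $\epsilon\leq b_l$ for $0<l<n$, and $\epsilon>0$ because $c$ is not periodic. For $1\leq l\leq n$ put $q_l=\kappa^{-l}\epsilon\, b_1\cdots b_{l-1}$. Then
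\begin{equation*}
\kappa^n>\Pi(0,n)=\kappa^lq_l\,\Pi(l,n)\geq\kappa^nq_l,
\end{equation*}
so $q_l<1$. For $l=1$ this says that $\epsilon<\kappa$.

We claim that
\begin{equation}\label{contract}
|p^l(u)-w_l|\leq\epsilon q_l\qquad\text{for } u\in D(c,3\epsilon),\ 1\leq l\leq n.
\end{equation}
Since $p'(c)=0$, condition (a) gives
\begin{equation*}
|p(u)-p(v)|\leq\frac{1}{12\kappa}\,|u-v|\,\max(|u-c|,|v-c|)\qquad\text{for } u,v\in\D.
\end{equation*}
Hence $|p(u)-w_1|\leq4\epsilon\cdot3\epsilon/(12\kappa)=\epsilon q_1$ for $u\in D(c,3\epsilon)$. If \eqref{contract} holds for some $l<n$, then $p^l(u)\in D(w_l,\epsilon)\subset\D$ and $|p^l(u)-c|\leq b_l+\epsilon\leq2b_l$. Therefore $|p^{l+1}(u)-w_{l+1}|\leq\epsilon q_l\cdot2b_l/(12\kappa)\leq\epsilon q_{l+1}$, and the claim follows.

Taking $l=n$, we see that $p^n$ maps $D(c,3\epsilon)$ into $D(c,2\epsilon)$. By the Schwarz Lemma, the iterates of $p^n$ converge on $D(c,3\epsilon)$ to a fixed point in this disk. As $\epsilon<\kappa$, this contradicts (c).
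\end{proof}

\section{Estimate of the inradius along a finite orbit}

We apply the first inequality of Lemma \ref{onestep} at the times of closest approach to the critical points, and the second one at all other times.

\begin{proposition}\label{key}
If $n\geq1$ and $x=(t,z)$ with $|t|\leq\eta^n$, then $\rho(P^n(x))\geq\eta^n\rho(x)^A$.
\end{proposition}

\begin{proof}
We may assume $x\in K$. Write $(t_j,z_j)=P^j(x)$, $\rho_j=\rho(t_j,z_j)$ and $w_j=p^j(z)$, and put $\delta=\kappa^{(d-1)n}\leq\kappa$. Since $|t|\leq\kappa^n\delta$, Lemma \ref{compare} with $s=0$ gives $|z_j-w_j|\leq\kappa^{n-j}\delta$ for $j\leq n$. In particular $w_j\in D(0,1/2)$, and by \eqref{close} and (a),
\begin{equation}\label{derivative}
|f_{t_j}'(z_j)-p'(w_j)|\leq\kappa\delta+\delta/12\leq\delta\qquad\text{for } 0\leq j<n.
\end{equation}

Suppose first that $w_j\in U$ for some $j<n$. Then $w_n\in p(U)$, so $D(z_n,\kappa)\subset U$ by (b). By (b) and \eqref{close}, the set $\overline{D(0,\kappa)}\times U$ is forward invariant, and so it lies in $K$. Thus $\rho_n\geq\kappa\geq\eta^n\rho_0^A$.

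Otherwise Lemma \ref{dpu} applies to $w_0,\dots,w_{n-1}$. Let $c_1,\dots,c_{d-1}$ be the critical points of $p$, repeated according to multiplicity. For each $c_i$ choose a time $j<n$ that minimizes $|w_j-c_i|$, and let $S$ be the set of chosen times. Put $\gamma_j=\prod_i|w_j-c_i|$. All the distances $|w_j-c_i|$ are less than $1$, so Lemma \ref{dpu} yields
\begin{equation*}
\prod_{0\leq j<n,\ j\notin S}\gamma_j\geq\kappa^{(d-1)(n-1)}\geq\delta.
\end{equation*}
In particular $\gamma_j\geq\delta$ for $j\notin S$. Since $|p'(w_j)|=d\,|a_d(0)|\,\gamma_j\geq2d\gamma_j$, it follows from \eqref{derivative} that $|f_{t_j}'(z_j)|\geq d\gamma_j$ for these $j$. By Lemma \ref{onestep},
\begin{equation*}
\rho_{j+1}\geq\gamma_j\rho_j\quad\text{if } j\notin S,\qquad\quad\rho_{j+1}\geq\rho_j^d\quad\text{if } j\in S.
\end{equation*}
When we chain these inequalities, a $d$-th power is taken at most $d-1$ times. As $\rho_0$ and the $\gamma_j$ are at most $1$, we obtain
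\begin{equation*}
\rho_n\geq\Big(\rho_0\prod_{j\notin S}\gamma_j\Big)^{A}\geq\delta^A\rho_0^A\geq\eta^n\rho_0^A.\qedhere
\end{equation*}
\end{proof}

\section{Estimates of horizontal and vertical size}

Put $N=2A$. We use Proposition \ref{key} to pass from time $m\geq1$ to time $Nm$. Since $\lambda_0\leq\eta^{N}$, it gives
\begin{equation}\label{block}
\rho\big(P^{(N-1)m}(t,z)\big)\geq\eta^{Nm}\rho(t,z)^{A}\qquad\text{if } |t|\leq\lambda_0^m.
\end{equation}
The first consequence is that $K$ contains a horizontal disk through any point whose inradius is not too small.

\begin{proposition}\label{horizontal}
Let $m\geq1$. If $|t|,|s|\leq\lambda_0^m$ and $\rho(t,z)\geq\eta^{3m}$, then $(s,z)\in K$.
\end{proposition}

\begin{proof}
Let $n=(N-1)m$, $t'=g^n(t)$ and $(s',z')=P^n(s,z)$. We show that $(Nm,t',s',z')$ satisfies the same hypotheses as $(m,t,s,z)$. By \eqref{escape} we have $|t'|,|s'|\leq\lambda_0^{Nm}$. By \eqref{block},
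\begin{equation*}
\rho(t',f_t^n(z))\geq\eta^{2Am}\eta^{3Am}=\eta^{5Am}.
\end{equation*}
Since $\kappa^{-n}\lambda_0^m\leq\eta^{-2Am}\eta^{8Am}=\eta^{6Am}\leq1/4$, Lemma \ref{compare} gives $|f_t^n(z)-z'|\leq\eta^{6Am}$. Therefore
\begin{equation*}
\rho(t',z')\geq\eta^{5Am}-\eta^{6Am}\geq\eta^{6Am}=\eta^{3Nm},
\end{equation*}
as required.

This step can be repeated indefinitely. The hypotheses imply $|z|<1/4$, so the orbit of $(s,z)$ visits $\D\times D(0,1/4)$ infinitely often. By \eqref{escape} it is bounded.
\end{proof}

The second consequence is that every orbit with positive inradius reaches such a point.

\begin{proposition}\label{vertical}
If $x=(t,z)$ with $|t|\leq1$ and $\rho(x)>0$, then $\rho(P^m(x))>\eta^{3m}$ for some $m\geq1$.
\end{proposition}

\begin{proof}
Put $v_m=\rho(P^m(x))^{1/m}$. By Lemma \ref{onestep}, $v_1>0$. Applying \eqref{block} to the point $P^m(x)$ gives $v_{Nm}\geq\eta\sqrt{v_m}$. Hence $v_{N^k}\geq\eta^2(v_1/\eta^2)^{1/2^k}$, and the right-hand side tends to $\eta^2>\eta^3$ as $k\to\infty$.
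\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of the Main Theorem]
Let $x=(t,z)$ be a point of a vertical Fatou disk. We claim that some iterate of $x$ lies in a connected open set $V\subset F(P)$ which meets $\{0\}\times F(p)$.

If $x\notin K$, then by \eqref{escape} we can take $V=\D\times\{w:|w|>1/4\}$.

If $x\in K$, then by equicontinuity on the disk, all nearby points of the same fiber have bounded orbits. In other words $\rho(x)>0$. By Lemma \ref{onestep} the inradius stays positive along the orbit, so after replacing $x$ by an iterate we may assume $|t|<1$. Proposition \ref{vertical} provides $m\geq1$ such that $(t_m,z_m)=P^m(x)$ satisfies
\begin{equation*}
r:=\rho(t_m,z_m)-\eta^{3m}>0.
\end{equation*}
We have $|t_m|<\lambda_0^m$, and $\rho(t_m,w)\geq\eta^{3m}$ for every $w\in D(z_m,r)$. By Proposition \ref{horizontal}, the bidisk
\begin{equation*}
V=D(0,\lambda_0^m)\times D(z_m,r),
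\end{equation*}
which contains $P^m(x)$, lies in $K$. All its forward images then lie in $\D\times D(0,1/4)$. By Montel's Theorem, $V\subset F(P)$ and $D(z_m,r)\subset F(p)$. This proves the claim.

\medskip
By the claim and backward invariance, every vertical Fatou disk lies in $F(P)$, and hence in a single Fatou component. For disks in the invariant fiber this gives $\{0\}\times F(p)\subset F(P)$, which proves (1). It follows that each set $V$ above lies in a bulging Fatou component. Since every Fatou component contains a vertical Fatou disk, and $P$ maps Fatou components into Fatou components, the claim now gives (2).

Finally, let $\Omega$ be a bulging Fatou component, with $\{0\}\times W\subset\Omega$ for a Fatou component $W$ of $p$. By Sullivan's theorem, $p^k(W)=p^l(W)$ for some $k<l$. Then $P^k(\Omega)$ meets $P^l(\Omega)$, so $\Omega$ is preperiodic. Together with (2), this proves (3).
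\end{proof}

We did not linearize $g$, and $\lambda_0$ depends only on $p$. So the global statement \cite[Theorem 6.4]{Ji} follows without any further control of the constants.

\begin{corollary}\label{global}
Let $P(t,z)=(g(t),f_t(z))$ be a polynomial map of $\C^2$, where $g$ is non-constant and every $f_t$ has the same degree $d\geq2$. Let $t_0$ be a fixed point of $g$ with $|g'(t_0)|<\lambda_0(f_{t_0})$, and let $B$ be its basin of attraction. Then no Fatou component of $P$ in $B\times\C$ is wandering.
\end{corollary}

\begin{proof}
Translate $t_0$ to $0$ and apply the Main Theorem with $\Delta=B$.
\end{proof}

\end{document}
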